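\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defeq}{=_{\mathrm{def}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Om}{\Omega_{\Sm}}
\newcommand{\cl}{\mathbf{C}}
\newcommand{\asf}{\mathbf{a}}
\newcommand{\yon}{\mathbf{y}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Set}{\operatorname{Set}}
\newcommand{\List}{\operatorname{List}}
\newcommand{\Cov}{\operatorname{Cov}}
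\newcommand{\prem}{\operatorname{prem}}
\newcommand{\conc}{\operatorname{conc}}

\begin{document}

\title[W-types in Lawvere-Tierney sheaves]{W-types in Lawvere-Tierney sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the sheaf theorem of Awodey, Gambino, Lumsdaine and Warren.
Sheaves for any Lawvere-Tierney coverage inherit Representability and, given
Weak Representability, the existence of W-types. We then determine when
W-types of sheaves are small. Under Fullness, they are small over every
presented site if and only if inductively generated covers are small in the
ambient category. Finally, assuming an inaccessible cardinal, we show that
smallness of W-types is not itself inherited, and that $\Pi W$-pretoposes are
not closed under internal sheaves. This confirms a suspicion of van den Berg
and Moerdijk.
\end{abstract}

\maketitle

\section*{Introduction}

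In Algebraic Set Theory~\cite{JM}, a universe of sets and classes is described
by a category $\E$ together with a family $\Sm$ of small maps. Forcing then
takes the form of a closure property: the internal sheaves in such a category
should form a category of the same kind. Awodey, Gambino, Lumsdaine and
Warren~\cite{AGLW} proved this for every Lawvere-Tierney coverage in a Heyting
pretopos, for the basic axioms on small maps and for Weak Representability.
They left open which of the further axioms needed for constructive set theory
are inherited, and under which conditions.

The strongest later results known to us are those of van den Berg and
Moerdijk~\cite{BM3}, who work with small diagonals and bounded exactness. For a
site with a presentation, and assuming Fullness, they show that sheaves inherit
Fullness and the existence of W-types. They obtain the axiom (WS), that W-types
of sets are sets, only with the help of the Axiom of Multiple Choice
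(AMC)~\cite[Theorems~4.19 and~4.21]{BM3}, and they suspect that some such
assumption is unavoidable. Van den Berg raises the same problem for
$\Pi W$-pretoposes, and it motivates the inclusion of (AMC) in his definition
of a predicative topos~\cite[Section~1]{Berg}. The price is that (AMC) need not
hold in an elementary topos, or even in a model of ZF.

The purpose of this paper is to extend the theorem of~\cite{AGLW} to these
axioms and to settle the problem about (WS). The relevant principle turns out to
involve no choice. It is the axiom, here called (CS), that the covering relation
of an inductively generated formal topology~\cite{CSSV} is small. We show that
(CS) implies (WS) and is inherited by sheaves for a coverage with a basis.
Conversely, under Fullness, (CS) holds as soon as (WS) holds in sheaves over all
presented sites. Thus it is the weakest strengthening of (WS) that is stable
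under these sheaf constructions. We also prove that it is a proper
strengthening, by constructing a model of Fullness and (WS) in which the sheaves
for a closed coverage violate (WS). This contrasts with type theory, where
W-types and \emph{proof-relevant} inductive covers encode one
another~\cite{MS}.

Section~\ref{sec:ax} lists the axioms and Section~\ref{sec:main} states the
three theorems. After some preparation in Section~\ref{sec:W}, they are proved
in Sections~\ref{sec:pres}, \ref{sec:char} and~\ref{sec:counter}, respectively.

\section{Axioms for small maps}
\label{sec:ax}

Throughout, $\E$ is a Heyting pretopos and $\Sm$ is a \emph{family of small
maps} in the sense of~\cite[Section~1]{AGLW}. Thus $\Sm$ contains the
isomorphisms and is closed under composition (A1), is stable under pullback
(A2), descends along epimorphisms (A3), contains $0\to1$ and $1+1\to1$ (A4), is
closed under sums (A5) and quotients (A6), and satisfies Collection (A7).
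Moreover, families of small subobjects of $X$ are classified by an object
$\Pw(X)$ (P1). It follows that small maps are exponentiable. \emph{Weak
Representability} (S2) asks for a small map $u:E\to U$ such that every small
map, after pullback along an epimorphism, is a quotient of a pullback of $u$.
The original \emph{Representability} axiom (R) of~\cite{JM} asks that it be a
pullback of $u$.

A formula of the internal language is \emph{small} if it defines a small
monomorphism. Small formulas are closed under $\land$, $\lor$ and existential
quantification over small objects. A \emph{set} is a small object with small
diagonal, and a \emph{subset} of a set is a subobject defined by a small
formula. A map $X\to\Gamma$ is a \emph{family of sets} if it is a set in
$\E/\Gamma$. Sets are closed under dependent sums and form a pretopos
$\Set(\E)$.

For a small map $f:B\to A$ let $P_f(X)\defeq\sum_{a:A}X^{B_a}$. The
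\emph{W-type} of $f$ is the initial $P_f$-algebra~\cite{MP1}, and its structure
map is written $\sup$. A relation $r\subseteq A\times B$ is \emph{total} if
$(\forall a)(\exists b)\,(a,b)\in r$. We consider the following axioms.

\begin{enumerate}
\item[(NS)] There is a natural numbers object $\NN$, and it is small.
\item[($\Pi$S)] The product of a family of sets indexed by a set is a set.
\item[(F)] For sets $A$ and $B$, it is valid that there exists
$Z:\Pw\Pw(A\times B)$, consisting of total relations, such that every total
$r:\Pw(A\times B)$ contains a member of $Z$. Such a $Z$ is called \emph{full}.
\item[(WE)] Every small map has a W-type.
\item[(WS)] Every map between sets has a W-type, and it is a set.
\end{enumerate}

These axioms, and those introduced below, are required in every slice of $\E$.
We usually suppress the parameters. Under ($\Pi$S), small formulas are closed
under implication and universal quantification over sets, so $\Pw(X)$ has a
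small diagonal when $X$ is a set. Conversely, this closure property and (F)
imply ($\Pi$S): the graph of a section of $B\to A$ belongs to any full $Z$, and
being such a graph is a small condition.

\begin{definition}
A \emph{rule system} on an object $X$ consists of a small map $f:B\to A$ and
maps $\prem:B\to X$ and $\conc:A\to X$. A subobject $P$ of $X$ is
\emph{inductive} if
\[
(\forall a:A)\big[\,\big((\forall b:B_a)\,\prem(b)\in P\big)\Rightarrow
\conc(a)\in P\,\big].
\]
Axiom (ID) asserts that every rule system has a least inductive subobject.
\end{definition}

For example, a small relation $<$ on a set $X$ gives the rule system with $A=X$
and $B_x=\{y\mid y<x\}$. Its inductive subobjects are called
\emph{progressive}, and the least one, if it exists, is the \emph{accessible
part} of $<$. The subalgebras of a $P_f$-algebra are also the inductive
subobjects of a rule system.

\begin{remark}\label{rem:descent}
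Consider a rule system in $\E/\Gamma$ and a map $h:\Gamma'\to\Gamma$. If
$Q\subseteq h^*X$ is inductive, then so is $\forall_hQ\subseteq X$. Hence least
inductive subobjects are stable under pullback, and induction may be used with
parameters. Being unique, they also descend along epimorphisms
$\Gamma'\twoheadrightarrow\Gamma$, and so does their smallness, by (A3).
\end{remark}

\begin{definition}
An \emph{axiom set} consists of a set $S$ with a small preorder, a set $R$, and
families of elements $a_r:S$ and of down-closed subsets $V_r\subseteq S$, for
$r:R$. A subobject $I$ of $S$ is \emph{saturated} if it is down-closed and
\begin{equation}\label{eq:sat}
(\forall r:R)(\forall b\le a_r)\big(\dn b\cap V_r\subseteq I\Rightarrow
b\in I\big).
\end{equation}
Axiom (CS) asserts that every axiom set has a least saturated subobject, and
that it is a subset of $S$.
\end{definition}

The pair $(a_r,V_r)$ is read as the axiom that $V_r$ covers $a_r$. The elements
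covered by a subset $V$ in the generated formal topology~\cite{CSSV} form the
least saturated subobject once the axioms $(v,\emptyset)$, for $v\in V$, have
been added. So (CS) says that inductively generated covers are small. Saturation
is again given by a rule system.

\begin{example}\label{ex:cs}
If all monomorphisms are small, then (CS) holds: intersect all saturated
elements of $\Pw(S)$. This applies to the classes of ZF, and to any elementary
topos with all maps small. In the set theory CZF, (CS) is a special case of the
Set Compactness Theorem, which follows from (WS) and
(AMC)~\cite[Section~2]{BMamc}.
\end{example}

\section{Lawvere-Tierney coverages and the main results}
\label{sec:main}

Let $\Om\defeq\Pw(1)$. A \emph{Lawvere-Tierney coverage} is a subobject $J$ of
$\Om$ such that $J(\top)$ holds, and $J(q)$ holds whenever $J(p)$ and
$p\Rightarrow J(q)$ do. It induces the closure operator
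\[
\cl(\phi)\defeq(\exists p:\Om)\big(J(p)\land(p\Rightarrow\phi)\big).
\]
A \emph{sheaf} is an object orthogonal to all dense monomorphisms. A map is
\emph{locally small} if, internally, each of its fibres has a small dense
subobject. Let $\E_J$ be the category of sheaves and $\Sm_J$ the family of
locally small maps in it. We shall use the following results
of~\cite[Theorem~2.7 and Sections~3--5]{AGLW}.

\begin{enumerate}[(a)]
\item $(\E_J,\Sm_J)$ is a Heyting pretopos with a family of small maps, and it
inherits (S2). The power object $\Pw_J(X)$ is the quotient of $\Pw(X)$ that
identifies subobjects with the same closure.
\item The inclusion of $\E_J$ has a left adjoint $\asf$, which preserves finite
limits and has a dense unit $\eta$. For $Q\subseteq X$ we have
$\eta_X^*(\asf Q)=\cl(Q)$.
\item The subsheaves of a sheaf are its closed subobjects. In $\E_J$, the
operations $\land$, $\Rightarrow$, $\forall$ are those of $\E$, while $\lor$,
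$\exists$ are their closures.
\item The functor $\asf$ sends small maps to locally small maps. Every map in
$\Sm_J$ has a pullback, along an epimorphism of $\E_J$, of the form $\asf(g)$
with $g$ small.
\end{enumerate}

\begin{definition}
A \emph{basis} for $J$ is a small object $\Bs\subseteq J$ such that
$(\forall q:J)(\exists p:\Bs)(p\Rightarrow q)$ is valid.
\end{definition}

\begin{theorem}\label{thm:pres}
Let $J$ be a Lawvere-Tierney coverage in $(\E,\Sm)$.
\begin{enumerate}[\upshape(i)]
\item $(\E_J,\Sm_J)$ inherits \textup{(R)}, it inherits \textup{(NS)}, and it
inherits the conjunction of \textup{(S2)} and \textup{(WE)}.
\item If $J$ has a basis and $\E$ satisfies \textup{($\Pi$S)}, then
$(\E_J,\Sm_J)$ satisfies \textup{($\Pi$S)} and inherits each of \textup{(F)}
and \textup{(CS)}.
\item If $J$ has a basis and $\E$ satisfies \textup{(NS)}, \textup{($\Pi$S)}
and \textup{(CS)}, then $(\E_J,\Sm_J)$ satisfies \textup{(WS)}.
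\end{enumerate}
\end{theorem}

By a \emph{site} we mean an internal category $\CC$, whose objects and arrows
form sets, with a Grothendieck coverage $\Cov$ consisting of small sieves. It is
\emph{presented} if there is a family of small subobjects of the objects
$\Cov(c)$, the \emph{basic} covers, such that every cover contains a basic one.
As explained in~\cite[Section~2]{AGLW}, the presheaves on $\CC$ form a Heyting
pretopos in which the pointwise small maps are a family of small maps, $\Cov$ is
a Lawvere-Tierney coverage there, and its sheaves are the sheaves on the site.
If the site is presented, the restrictions of the basic covers form a basis.

\begin{theorem}\label{thm:char}
Let $(\E,\Sm)$ satisfy \textup{(NS)}, \textup{($\Pi$S)} and \textup{(F)}. The
following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\E$ satisfies \textup{(CS)}.
\item The sheaves on every presented site in a slice of $\E$ satisfy
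\textup{(CS)}.
\item The sheaves on every presented site in a slice of $\E$ satisfy
\textup{(WS)}.
\end{enumerate}
The implications \textup{(i)}$\Rightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)}
hold without \textup{(F)}.
\end{theorem}

\begin{theorem}\label{thm:counter}
Assume \textup{ZFC} with an inaccessible cardinal. There are a pair $(\E,\Sm)$
satisfying \textup{(S2)}, \textup{(NS)}, \textup{($\Pi$S)}, \textup{(F)},
\textup{(WE)} and \textup{(WS)}, and a Lawvere-Tierney coverage $J$ with a
basis, such that $(\E_J,\Sm_J)$ does not satisfy \textup{(WS)}. Indeed, some
polynomial functor on $\Set(\E_J)$ has no initial algebra in $\Set(\E_J)$.
\end{theorem}

Let us compare these statements with the literature. The preservation of (R) was
doubted in~\cite[Section~2]{AGLW}, but it follows quickly from the results of
that paper. The assertion about (WE) is the analogue
of~\cite[Theorem~4.19]{BM3} with neither a presentation nor Fullness. The
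assertion about (F) is due, for sites, to~\cite{BM3}, and is included for
completeness; it fails without a basis~\cite{Gambino,Grayson}. The preservation
of ($\Pi$S) rests on Lemma~\ref{lem:sets}, whose counterpart in~\cite{BM3} is
derived from Fullness, with a footnote questioning whether ($\Pi$S) suffices.
Theorem~\ref{thm:char} replaces the hypotheses (WS) and (AMC)
of~\cite[Theorem~4.21]{BM3} by one that is both necessary and sufficient. Our
positive results are stated in the exact setting of~\cite{AGLW}. The
counterexample is transferred to the settings of~\cite{BM3} and~\cite{Berg} in
Corollary~\ref{cor:counter}.

\section{W-types and inductive definitions}
\label{sec:W}

This section reduces statements about W-types to statements about least
subobjects. The techniques are familiar: the characterisation of W-types
in~\cite{Berg05,BM1}, the coding of trees by paths in~\cite{MP1}, and the
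derivation trees of~\cite{BMamc}. We give proofs since our hypotheses differ.

\begin{lemma}\label{lem:init}
Let $f:B\to A$ be small. A $P_f$-algebra $(W,\sup)$ is initial if and only if
$\sup$ is monic and $W$ has no proper subalgebra.
\end{lemma}

\begin{proof}
An initial algebra has no proper subalgebra, and its structure map is invertible
by Lambek's lemma. Conversely, let $(Y,s)$ be an algebra. Call
$g:\Pw(W\times Y)$ an \emph{attempt} if each of its elements has the form
$(\sup(a,t),s(a,h))$, where $(tb,hb)\in g$ for all $b:B_a$. Let $G$ be the union
of all attempts. We show by induction that $G$ is functional.

Let $w=\sup(a,t)$, and suppose that for each $b:B_a$ there is a unique $hb$ with
$G(tb,hb)$. Collection gives a small family of attempts containing all the pairs
$(tb,hb)$. Its union, together with $(w,s(a,h))$, is an attempt. Since $\sup$ is
monic, $G(w,y)$ implies $y=s(a,h)$. Hence $G$ is a homomorphism. It is the only
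one, as equalisers of homomorphisms are subalgebras.
\end{proof}

By Remark~\ref{rem:descent}, W-types, and in particular a natural numbers
object, are therefore stable under slicing. If $\NN$ exists, then
$[n]=\{i\mid i<n\}$ is small by induction, and we have list objects
$\List(X)=\sum_nX^{[n]}$ and hence transitive closures of relations. Under (NS)
and ($\Pi$S), lists over a set form a set, and the transitive closure of a small
relation on a set is small.

\begin{lemma}\label{lem:trees}
Suppose that $\NN$ exists, and let $f:B\to A$ be small.
\begin{enumerate}[\upshape(i)]
\item There is a $P_f$-algebra whose structure map is monic.
\item If \textup{(NS)} and \textup{($\Pi$S)} hold and $A$, $B$ are sets, there
is a $P_f$-algebra that is a set and whose structure map is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T\defeq\Pw(\List(B)\times A)$ and
\[
\sup(a,t)\defeq\{(\langle\rangle,a)\}\cup
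\{(b\sigma,a')\mid b:B_a,\ (\sigma,a')\in tb\}.
\]
Both $a$ and $t$ can be recovered from $\sup(a,t)$, which proves (i).

In case (ii), $T$ has a small diagonal. Using ($\Pi$S), define $M_n:\Pw(T)$ by
recursion: $M_0=\{\emptyset\}$ and
$M_{n+1}=\{\sup(a,t)\mid a:A,\ t:B_a\to M_n\}$. For $m:T$, let $m|n$ consist of
the pairs $(\sigma,a)\in m$ with $\sigma$ of length less than $n$. Put
\[
M\defeq\{m:T\mid(\forall n)\ m|n\in M_n\}.
\]
The map $m\mapsto(m|n)_n$ identifies $M$ with the sequences $(m_n)$ in
$\prod_nM_n$ such that $m_{n+1}|n=m_n$, the inverse being union. So $M$ is a
set. It is a subalgebra, because
$\sup(a,t)|(n+1)=\sup(a,\lambda b.\,(tb)|n)$. Finally, let $m:M$. There is a
unique $a$ with $(\langle\rangle,a)\in m$. For $b:B_a$ put
$tb=\{(\sigma,a')\mid(b\sigma,a')\in m\}$. For each $n$ we have
$m|(n+1)=\sup(a,s)$ for some $s:B_a\to M_n$, and necessarily $sb=(tb)|n$. Hence
$tb\in M$ and $m=\sup(a,t)$.
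\end{proof}

Suppose given a rule system and a $P_f$-algebra $W$ with invertible structure
map. The \emph{conclusion} of $\sup(a,t)$ is $\conc(a)$, its \emph{children} are
the elements $tb$, and its \emph{subtrees} are obtained by passing to a child
zero or more times. Call $w:W$ a \emph{derivation} if, for every subtree
$\sup(a,t)$ of $w$ and every $b:B_a$, the conclusion of $tb$ is $\prem(b)$. Thus
$\sup(a,t)$ is a derivation if and only if each $tb$ is a derivation with
conclusion $\prem(b)$. Let $I(W)\subseteq X$ consist of the conclusions of
derivations. For every inductive $P$, the subobject
\begin{equation}\label{eq:sound}
\{w:W\mid\text{if $w$ is a derivation, then its conclusion is in $P$}\}
\end{equation}
is a subalgebra. In particular, $I(W)\subseteq P$ when $W$ is the W-type.

\begin{proposition}\label{prop:ID}
Axioms \textup{(S2)} and \textup{(WE)} together imply \textup{(ID)}. If $\NN$
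exists, then \textup{(ID)} implies \textup{(WE)}.
\end{proposition}

\begin{proof}
Assume (S2) and (WE); then $\NN$ exists, as a W-type. Given a rule system,
replace each rule $a$ by the rules $(a,v,e)$, where $v:U$ and
$e:E_v\twoheadrightarrow B_a$, with conclusion $\conc(a)$ and premises
$\prem\circ\, e$. By (S2), the inductive subobjects are unchanged. Let $W$ be the
W-type of the new system. It suffices to show that $I(W)$ is inductive. Suppose
that $\prem(b)$ has a derivation for each $b:B_a$. Collection and (S2) give
$e:E_v\twoheadrightarrow B_a$ and $t:E_v\to W$ such that each $tx$ is a
derivation of $\prem(ex)$. Then $\sup((a,v,e),t)$ is a derivation of $\conc(a)$.

For the second claim, apply Lemma~\ref{lem:init} to the least subalgebra of the
algebra in Lemma~\ref{lem:trees}(i).
\end{proof}

\begin{proposition}\label{prop:acc}
Assume \textup{(NS)} and \textup{($\Pi$S)}.
\begin{enumerate}[\upshape(i)]
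\item \textup{(WS)} holds if and only if, in every slice, every small relation
on a set has an accessible part that is a subset.
\item If all polynomial functors on $\Set(\E)$ have initial algebras in
$\Set(\E)$, then every small relation on a set has a least progressive subset.
\item \textup{(CS)} implies \textup{(WS)}.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (ii). Let $W$ be the initial algebra in $\Set(\E)$ for the rule
system of the relation $<$. Its structure map is invertible, and induction on
$W$ is available for small formulas. Being a derivation is a small condition, so
$I(W)$ is a subset. By induction, two derivations with the same conclusion are
equal. Hence, if every $y<x$ has a derivation, these derivations form a function
$t$, and $\sup(x,t)$ is a derivation of $x$. So $I(W)$ is progressive.
By~\eqref{eq:sound} it lies in every progressive subset.

Under (WS), the same argument shows that $I(W)$ lies in every progressive
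subobject. For the converse in (i), let $M$ be as in
Lemma~\ref{lem:trees}(ii). The child relation on $M$ is small, and its
progressive subobjects are the subalgebras of $M$. Its accessible part is
therefore the W-type, by Lemma~\ref{lem:init}.

For (iii), let $<$ be a small relation on a set $X$, with transitive closure
$<^+$ and reflexive transitive closure $\le$. Consider the axioms
$(x,\{y\mid y<^+x\})$, for $x:X$. Condition~\eqref{eq:sat} is trivial when
$b<^+x$, so a subobject is saturated if and only if it is down-closed and
progressive. Every progressive $P$ contains the saturated subobject
$\{x\mid\dn x\subseteq P\}$. Hence the least saturated subobject is the
accessible part, and (i) applies.
\end{proof}

\section{Preservation of the axioms}
\label{sec:pres}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:pres}(i)}]
Let $u$ witness (R) and let $f$ be in $\Sm_J$. By~(d), a pullback of $f$ along an
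epimorphism has the form $\asf(g)$ with $g$ small. A pullback of $g$ along an
epimorphism of $\E$ is a pullback of $u$. Since $\asf$ preserves pullbacks and
epimorphisms, $\asf(u)$ witnesses (R) in $\E_J$. By adjointness $\asf(\NN)$ is a
natural numbers object, and it is locally small if $\NN$ is small.

Assume (S2) and (WE). By~(a) and Proposition~\ref{prop:ID}, it suffices to show
that (ID) passes to $\E_J$. Take a rule system $f:B\to A$ on a sheaf $X$, with
$f$ locally small. We define a rule system on $X$ in $\E$ with two kinds of
rules.
\begin{itemize}
\item For $a:A$ and a small dense $s\subseteq B_a$, infer $\conc(a)$ from the
elements $\prem(b)$, for $b\in s$.
\item For $x:X$ and $p:J$, infer $x$ from the elements of $\{x\mid p\}$.
\end{itemize}
A subobject respects the rules of the second kind if and only if it is closed. A
closed subobject respects those of the first kind if and only if it is inductive
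for the given system. So the least inductive subobject in $\E$ is the least
inductive subsheaf.
\end{proof}

For the rest of this section, assume ($\Pi$S) and let $\Bs$ be a basis for $J$.
Then $\Bs$ is a set, and
\begin{equation}\label{eq:basis}
\cl(\phi)\Leftrightarrow(\exists p:\Bs)(p\Rightarrow\phi).
\end{equation}
In particular, the closure of a small formula is small.

\begin{lemma}\label{lem:sets}
A map of sheaves $X\to\Gamma$ is a family of sets in $\E_J$ if and only if it is
a family of sets in $\E$.
\end{lemma}

\begin{proof}
Small maps are locally small, which gives one implication. For the other, fix
$\gamma:\Gamma$. For $x,y:X_\gamma$ the formula $x=y$ is closed and locally
small. It is therefore equivalent to $\cl(q)$ for some $q:\Om$, and hence small.
So $X_\gamma$ has a small diagonal. Let $T\subseteq X_\gamma$ be a small dense
subobject. Then $T$ is a set, and so is $\sum_{p:\Bs}T^p$. Since $X$ and $\Gamma$
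are sheaves, for each $p:\Bs$ and $t:T^p$ there is a unique $x:X_\gamma$ that
agrees with $t$ on $p$. This defines a map
\[
\textstyle\sum_{p:\Bs}T^p\longrightarrow X_\gamma .
\]
It is an epimorphism in $\E$ by~\eqref{eq:basis} and the density of $T$. By (A6),
$X_\gamma$ is small.
\end{proof}

In particular, a monomorphism of sheaves is small in $\E_J$ if and only if it is
small in $\E$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:pres}(ii)} and \textup{(iii)}]
Dependent products of sheaves, computed in $\E$, are sheaves, because dense
monomorphisms are stable under pullback. So ($\Pi$S) follows from
Lemma~\ref{lem:sets}.

Assume (CS). By Lemma~\ref{lem:sets}, an axiom set in $\E_J$ is an axiom set in
$\E$. By~(c), saturation of a closed subobject means the same in both
categories. Add the axioms $(s,\{b:S\mid p\})$, for $s:S$ and $p:\Bs$. For a
down-closed $I$, these say that $p\Rightarrow b\in I$ implies $b\in I$, that is,
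that $I$ is closed. The least saturated subobject for the enlarged axiom set is
thus the least saturated subsheaf, and it is a subset. Hence $\E_J$ satisfies
(CS). Part (iii) follows by Proposition~\ref{prop:acc}(iii).

Assume (F), and let $A$, $B$ be sets in $\E_J$. In $\E$, let $Z_0$ be full for
$A$ and $\Bs$. For $z\in Z_0$, the subset
$A_z=\{a\mid(\exists p:\Bs)((a,p)\in z\land p)\}$ is dense in $A$. By (F) and
Collection there is a small $Z\subseteq\Pw(A\times B)$, each member of which is
total on some $A_z$, and which includes a full family for $A_z$ and $B$ for every
$z\in Z_0$. A total relation in $\E_J$ is the closure of some $r:\Pw(A\times B)$
for which
\[
\{(a,p):A\times\Bs\mid p\Rightarrow(\exists b)\,(a,b)\in r\}
\]
is total. This relation contains some $z\in Z_0$. Then $r$ is total on $A_z$, and
so contains a member of $Z$. Hence the closure of the image of $Z$ in
$\Pw_J(A\times B)$ is full in $\E_J$.
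\end{proof}

The next lemma is how we shall extract information from W-types of sheaves.

\begin{lemma}\label{lem:extract}
Assume also \textup{(NS)}, and let $<$ be a small relation on a set $X$ in $\E$.
If all polynomial functors on $\Set(\E_J)$ have initial algebras there, then $X$
has a least closed progressive subset. If $\E_J$ satisfies \textup{(WS)}, this
subset lies in every closed progressive subobject.
\end{lemma}

\begin{proof}
By~(d), $\asf(<)$ is a small relation on the set $\asf X$ in $\E_J$. By~(b), the
maps $P\mapsto\eta^*P$ and $Q\mapsto\asf Q$ are inverse isomorphisms between the
closed subobjects of $\asf X$ and those of $X$. They preserve subsets,
by Lemma~\ref{lem:sets} and~(d). They also preserve progressiveness. Indeed, a
closed formula holds on $\asf X$ once it holds on the dense image of $\eta$; the
relation $\asf(<)$ pulls back to $\cl(<)$; and $\cl(\psi)\Rightarrow\phi$ is
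equivalent to $\psi\Rightarrow\phi$ for closed $\phi$. Now apply
Proposition~\ref{prop:acc} in $\E_J$.
\end{proof}

We need only one kind of relation. A sequence $(q_n)$ of small truth values
determines the \emph{chain relation} on $\NN$, in which $m$ precedes $n$ when
$m=n+1$ and $q_m$ holds. A subobject of $\NN$, viewed as a sequence $(P_n)$ of
truth values, is progressive for it if and only if
\begin{equation}\label{eq:chain}
(q_{n+1}\Rightarrow P_{n+1})\le P_n\qquad\text{for all $n$.}
\end{equation}

\section{The characterisation theorem}
\label{sec:char}

\begin{lemma}\label{lem:psh}
Let $\E$ satisfy \textup{(NS)} and \textup{($\Pi$S)}, and let $\CC$ be a category
whose objects and arrows form sets. Then the presheaves on $\CC$ satisfy these
axioms and inherit \textup{(CS)}.
\end{lemma}

\begin{proof}
A presheaf is a set if and only if it is one pointwise. The natural numbers
object is constant, and dependent products consist of natural families, which
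form sets by ($\Pi$S).

For (CS), note that a presheaf $\Gamma$ of parameters is covered by the sum of
the representables $\yon(c)$ over its elements $(c,\gamma)$. The slice over this
sum is the category of presheaves on $\CC/c$, formed in a slice of $\E$. By
Remark~\ref{rem:descent}, we may therefore assume that $\Gamma=1$.

Given an axiom set in presheaves, preorder the set of pairs $(c,b)$ with $b:S(c)$
by letting $(d,b')\le(c,b)$ when $b'\le b\cdot\phi$ for some $\phi:d\to c$. Its
down-closed subobjects are the down-closed subpresheaves of $S$. For $r:R(c)$
and $b\le a_r$, put
\[
Y_{c,r,b}\defeq\{(d,b')\mid(\exists\phi:d\to c)\,
(b'\le b\cdot\phi\land b'\in V_{r\cdot\phi})\}\subseteq\dn(c,b).
\]
This is a down-closed subset. A down-closed subpresheaf $I$ is saturated if and
only if $Y_{c,r,b}\subseteq I$ always implies $(c,b)\in I$. If
$b'\le b\cdot\phi$, then
$Y_{d,r\cdot\phi,b'}\subseteq\dn(d,b')\cap Y_{c,r,b}$. Hence this condition is
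equivalent to saturation for the axioms $((c,b),Y_{c,r,b})$ in $\E$, to which
(CS) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:char}}]
Lemma~\ref{lem:psh} and Theorem~\ref{thm:pres} show that sheaves on a presented
site satisfy (NS) and ($\Pi$S), and that (i) implies (ii). By
Proposition~\ref{prop:acc}(iii), (ii) implies (iii).

Assume (iii), and take an axiom set $(S,R,a,V)$. We shall recover its least
saturated subobject from a chain relation in sheaves on a space.

\smallskip\noindent\emph{The space.}
A \emph{point} is a list $\sigma=(b_0,\dots,b_n)$ in $S$ with $n\ge0$ and
$b_0\ge\dots\ge b_n$. Write $|\sigma|=n$ and $\ell(\sigma)=b_n$. Let $\rho$ be a
possibly empty list of elements $r:R$ with $\ell(\sigma)\le a_r$, and let
$V_\rho\subseteq S$ be the intersection of the corresponding $V_r$. The
\emph{basic open} $N(\sigma,\rho)$ consists of $\sigma$ and of all points that
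have an initial segment $\sigma b$ with $b\in V_\rho$. We have
$N(\sigma,\rho)\cap N(\sigma,\rho')=N(\sigma,\rho\rho')$, and
$N(\tau,\langle\rangle)\subseteq N(\sigma,\rho)$ whenever
$\tau\in N(\sigma,\rho)$ is longer than $\sigma$. So the basic opens form a base.
A subobject $O$ of the set of points is \emph{open} if each $\sigma\in O$ has
some $N(\sigma,\rho)\subseteq O$. The implication of opens is
\[
(O\Rightarrow O')=\{\sigma\mid(\exists\rho)\ N(\sigma,\rho)\cap O\subseteq O'\}.
\]

\smallskip\noindent\emph{The site.}
Let $\CC$ be the set of basic opens, ordered by inclusion. Let a small sieve on
$N$ cover if its union is $N$. This is a site. By (F) and Collection, there is a
small family of total relations $z\subseteq N\times\CC$, for varying $N$, which
is full for each $N$. Retain those $z$ for which $(\tau,N')\in z$ implies
$\tau\in N'\subseteq N$, and take the sieves generated by their ranges. These
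cover. Every covering sieve $G$ contains one of them, as one sees from the total
relation $\{(\tau,N')\mid\tau\in N'\in G\}$. Thus the site becomes presented
after pullback along an epimorphism. By Remark~\ref{rem:descent}, we may assume
that it is presented.

A subterminal presheaf is a down-closed $G\subseteq\CC$. By Collection, it is
closed if and only if $N\subseteq\bigcup G$ implies $N\in G$. So
$G\mapsto\bigcup G$ is an isomorphism from closed subterminal presheaves to
opens, and both it and its inverse preserve smallness. Apply
Lemma~\ref{lem:extract}, in presheaves on $\CC$, to the chain relation of the
opens
\[
q_n\defeq\{\sigma\mid|\sigma|\ge n\}.
\]
We obtain a sequence $(P_n)$ of small opens that is least among all sequences of
opens satisfying~\eqref{eq:chain}. Define a down-closed subset of $S$ by
\[
I\defeq\{b\mid\sigma\in P_n\text{ for all $n$ and all $\sigma$ with }
\ell(\sigma)\le b\}.
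\]

\smallskip\noindent\emph{The subset $I$ is saturated.}
Let $b\le a_r$ and $\dn b\cap V_r\subseteq I$. Take $\sigma$ with
$\ell(\sigma)\le b$, and let $N=N(\sigma,\langle r\rangle)$. Every point of $N$
longer than $\sigma$ ends in $\dn b\cap V_r$, and so lies in every $P_n$. If
$n\ge|\sigma|$, it follows that $N\cap q_{n+1}\subseteq P_{n+1}$, whence
$\sigma\in P_n$ by~\eqref{eq:chain}. Also, for any $n$, if $\sigma\in P_{n+1}$
then $N\subseteq P_{n+1}$, whence $\sigma\in P_n$. So $\sigma$ lies in every
$P_n$, and $b\in I$.

\smallskip\noindent\emph{It is the least saturated subobject.}
Let $I'$ be saturated, and consider the opens
$O=\{\sigma\mid\ell(\sigma)\in I'\}$ and $Q_n=(q_n\Rightarrow O)$. We claim that
$(Q_n)$ satisfies~\eqref{eq:chain}. As $(q_{n+1}\Rightarrow Q_{n+1})=Q_{n+1}$, we
must show that $Q_{n+1}\cap q_n\subseteq O$. Let $|\sigma|\ge n$ and
$N(\sigma,\rho)\cap q_{n+1}\subseteq O$. Considering the points $\sigma b$, we
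find that $\dn\ell(\sigma)\cap V_\rho\subseteq I'$. Since each $V_r$ is
down-closed, condition~\eqref{eq:sat} lets us remove the entries of $\rho$ from
this inclusion one at a time. Hence $\ell(\sigma)\in I'$, which proves the claim.
It follows that $P_0\subseteq Q_0=O$. If $b\in I$, then the point $(b)$ lies in
$P_0$, and so $b\in I'$.
\end{proof}

\section{A counterexample}
\label{sec:counter}

We now work in ZFC and fix an inaccessible cardinal $\kappa$. The construction
has two steps. First we build a locally cartesian closed category $\DD$ with a
chain relation whose accessible part is missing. Then we embed $\DD$ in a topos
in which the initial object of $\DD$ is no longer initial. Accessibility in this
topos is decided entirely over that object, so (WS) holds. A closed coverage
makes the object initial again, and the defect reappears.

Let $L$ be the linear order consisting of $\kappa$ followed by a reversed copy of
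$\kappa$:
\[
0<1<\dots<\alpha<\dots\quad\dots<\alpha^*<\dots<1^*<0^*\qquad(\alpha<\kappa).
\]
Write $x\prec y$ if $x<y$, or if $x=y$ and this element is starred. Partially
order $K=L\times\NN$ by
\[
(x,m)\sqsubseteq(y,n)\quad\text{if}\quad
(m=n\text{ and }x\le y)\ \text{ or }\ (m>n\text{ and }x\prec y).
\]
For $\gamma<\kappa$, call a presheaf $X$ on $K$ \emph{$\gamma$-constant} if the
restriction $X(y,n)\to X(x,n)$ is bijective whenever
$\gamma\le x\le y\le\gamma^*$. Let $\DD$ be the category of presheaves with
values in $V_\kappa$ that are $\gamma$-constant for some $\gamma<\kappa$.
Eventual constancy along the ordinals is also used, for other purposes, in
Lubarsky's Kripke models~\cite{Lubarsky}.

\begin{lemma}\label{lem:D}
Up to isomorphism, $\DD$ is closed in presheaves on $K$ under limits and
coproducts of size less than $\kappa$, and under dependent products.
\end{lemma}

\begin{proof}
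The first claim holds because $\kappa$ is inaccessible. Let $X\to B\to A$ be maps
between $\gamma$-constant objects of $\DD$, and let $\Pi\to A$ be the dependent
product. An element of $\Pi(y,n)$ over $a\in A(y,n)$ is a natural family of
sections $s_k:B_a(k)\to X_a(k)$, for $k\sqsubseteq(y,n)$, where the subscript $a$
denotes the fibre over the restriction of $a$. For $\gamma\le x\le\gamma^*$, the
component $s_{(x,m)}$ is determined by $s_{(\gamma,m)}$. So $s$ is determined by
fewer than $\kappa$ components, and $|\Pi(y,n)|<\kappa$.

We show that $\Pi$ is $(\gamma+2)$-constant. Let
$\gamma+2\le y\le(\gamma+2)^*$. The down-set
$K_0=\{(x,m)\mid x\le\gamma+1,\ m\ge n\}$ lies below $(y,n)$ and does not depend
on $y$. It suffices to show that a natural family on $K_0$ extends uniquely to
$\dn(y,n)$. For $x>\gamma+1$ we must define $s_{(x,m)}$ by transporting
$s_{(\gamma,m)}$ along the bijective restrictions. It remains to check naturality
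for $(x',m')\sqsubseteq(x,m)$ with $x>\gamma+1$. If $m'=m$, it follows from the
definition and naturality on $K_0$. If $m'>m$ and $x'\le\gamma$, it follows from
the factorisation
\[
(x',m')\sqsubseteq(\gamma+1,m)\sqsubseteq(x,m).
\]
If $m'>m$ and $x'>\gamma$, it reduces to the previous case, because restriction
from $(x',m')$ to $(\gamma,m')$ is bijective.
\end{proof}

The following down-sets of $K$ are subterminal objects of $\DD$:
\[
q_n\defeq\{(x,m)\mid m\ge n\},\qquad
O_\delta\defeq\{(x,m)\mid x\le\delta^*\}\quad(\delta<\kappa).
\]

\begin{lemma}\label{lem:gap}\hfill
\begin{enumerate}[\upshape(i)]
\item $(q_n\Rightarrow O_\delta)=O_\delta$ for all $n$ and $\delta$.
\item Let $(A_n)$ be a sequence in $\DD$ with maps
$h_n:A_{n+1}^{q_{n+1}}\to A_n$. Then, for some $\delta$, there is no map
$A_0\to O_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x>\delta^*$, then $x$ is starred. So $(x,\max(m,n))$ lies below $(x,m)$, in
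$q_n$ and outside $O_\delta$. This proves (i).

For (ii), we define $s_n(\alpha,m)\in A_n(\alpha,m)$ for $\alpha<\kappa$,
compatibly with restriction, by recursion on the pair $(\alpha,\max(m-n,0))$ in
the lexicographic order. If $(\alpha',m')\sqsubseteq(\alpha,m)$, then either
$\alpha'<\alpha$ or $(\alpha',m')=(\alpha,m)$. So, when also $m'\ge n+1$, the
element $s_{n+1}(\alpha',m')$ is already defined. Together these form an element
of $A_{n+1}^{q_{n+1}}(\alpha,m)$. Let $s_n(\alpha,m)$ be its image under $h_n$.
Compatibility follows from the naturality of $h_n$.

Now let $A_0$ be $\gamma$-constant. Since $A_0(\gamma,0)$ is nonempty, so is
$A_0(\gamma^*,0)$. But $(\gamma^*,0)\notin O_{\gamma+1}$.
\end{proof}

Let a family $(c_i\to c)_{i\in I}$ in $\DD$ be a cover if it is a coproduct
diagram and $0<|I|<\kappa$. The $c_i$ may be initial, but \emph{the empty family
is not a cover}. Since coproducts are stable under pullback and $\kappa$ is
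regular, this is a pretopology, and it is subcanonical. Let $\E$ be its topos of
sheaves. The embedding $\yon:\DD\to\E$ preserves finite limits and exponentials.
The initial object of $\E$ is the empty presheaf, which differs from $\yon(0)$.

Call a sheaf \emph{$\kappa$-generated} if it is a quotient of a coproduct of
fewer than $\kappa$ representables. Following~\cite[Chapter~IV]{JM}, call
$X\to A$ \emph{small} if its pullback along every $\yon(c)\to A$ has a
$\kappa$-generated domain. As $\DD$ has pullbacks, a map $X\to\yon(c)$ is small
if and only if $X$ is $\kappa$-generated. We shall use the following observation.

\begin{enumerate}
\item[($*$)] A $\kappa$-generated subobject of $\yon(c)$ is either empty or the
image of a single map $\yon(e)\to\yon(c)$. An arrow $d\to c$ belongs to this
image if and only if it factors through $e\to c$ in $\DD$.
\end{enumerate}
For the first part, take the coproduct in $\DD$ of a nonempty family of
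generators. For the second, note that lifts on the summands of $d$ combine to a
lift on $d$.

\begin{proposition}\label{prop:model}
This is a family of small maps satisfying \textup{(S2)}, \textup{(NS)},
\textup{(WE)}, \textup{(F)} and \textup{($\Pi$S)}. Universal quantification along
small maps preserves small monomorphisms.
\end{proposition}

\begin{proof}
Axioms (A1), (A2), (A4) and (A6) follow from the definition and the regularity of
$\kappa$. Since covers have size less than $\kappa$, a map is small if its
pullbacks along a jointly epimorphic family are. This gives (A3) and shows that
arbitrary coproducts of small maps are small, whence (A5). It also shows that the
$\kappa$-generated subobjects of the objects $\yon(c)\times X$ form a subsheaf of
$\Omega^X$, whence (P1).

For (A7), let $X\to A$ be small and let $P\twoheadrightarrow X$. For each
$\yon(c)\to A$, choose fewer than $\kappa$ generators
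$\yon(d_i)\to\yon(c)\times_AX$. After refining them by covers, they lift to $P$.
The coproduct of all the resulting maps $\coprod_i\yon(d_i)\to\yon(c)$ gives the
required square. Similarly, (S2) is witnessed by the coproduct of all maps
$\coprod_{i<\lambda}\yon(d_i)\to\yon(c)$ with $\lambda<\kappa$. The natural
numbers object is a countable coproduct of copies of $\yon(1)$, so (NS) holds.
Axiom (WE) holds in every topos with a natural numbers object~\cite{MP1}.

Next, let $f:X\to\yon(c)$ and $S\rightarrowtail X$ be small. Choose generators
$\yon(d_i)\to X$, and let $S_i\subseteq\yon(d_i)$ be the pullback of $S$. If some
$S_i$ is empty, then so is $\forall_fS$. Otherwise, by~($*$), each $S_i$ is the
image of some $\yon(e_i)$. Then $c'\to c$ belongs to $\forall_fS$ if and only if
each $c'\times_cd_i\to d_i$ factors through $e_i$. Equivalently, $c'\to c$
factors through the product in $\DD/c$ of the objects $\Pi_{d_i\to c}(e_i)$. So
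$\forall_fS$ is $\kappa$-generated.

It remains to prove (F), which then implies ($\Pi$S). We may work over a
representable $\yon(c)$, forming products and exponentials in $\DD/c$. Let $A$
and $B$ have generators $(\yon(a_i))_{i\in I}$ and $(\yon(b_k))_{k\in H}$. There
are fewer than $\kappa$ functions $\rho$ from $I$ to the nonempty subsets of $H$.
For each of them put
\[
z_\rho\defeq\prod_{i\in I}\Big(\coprod_{k\in\rho(i)}b_k\Big)^{a_i}.
\]
Evaluation decomposes $z_\rho\times a_i$ into summands $d_{ik}$, for
$k\in\rho(i)$, with maps $d_{ik}\to b_k$. The resulting maps
$\yon(d_{ik})\to\yon(z_\rho)\times A\times B$ generate a family of small total
relations indexed by $\yon(z_\rho)$. Let $Z$ be the image of
$\coprod_\rho\yon(z_\rho)\to\Pw(A\times B)$. It is small.

Let $r$ be a total relation at a stage $c'$. Each $c'\times a_i$ has a cover on
whose members there are maps to various $b_k$ witnessing totality. Let $\rho(i)$
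be the nonempty set of indices $k$ that occur, and for each such $k$ merge the
corresponding summands. The merged witnesses still belong to $r$, as $r$ is a
sheaf. They define a map $c'\to z_\rho$, that is, a member of $Z$ at stage $c'$,
and this member is contained in $r$.
\end{proof}

\begin{proposition}\label{prop:WS}
The pair $(\E,\Sm)$ satisfies \textup{(WS)}.
\end{proposition}

\begin{proof}
Complemented monomorphisms are small, and a relation in a slice is in particular
a relation in $\E$. So, by Proposition~\ref{prop:acc}(i), it suffices to show
that every relation $<$ on a sheaf $X$ has a least progressive subobject that is
complemented. Write $x|0$ for the restriction of $x\in X(c)$ along $0\to c$. Let
$H$ be the ordinary accessible part of the relation $<$ on $X(0)$, and put
\[
X_H(c)\defeq\{x\in X(c)\mid x|0\in H\}.
\]
Since covers are nonempty, both $X_H$ and its pointwise complement are
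subsheaves.

If $x\in X(c)$ and $c$ forces $(\forall y<x)\,y\in X_H$, then every predecessor
of $x|0$ in $X(0)$ is in $H$. Hence $x|0\in H$, and $X_H$ is progressive. Now let
$P$ be progressive. We show, by induction on $z\in H$, that $x\in P(c)$ whenever
$x\in X(c)$ and $x|0=z$. If $\phi:d\to c$ and $y<x\cdot\phi$ in $X(d)$, then
$y|0<z$, so $y\in P(d)$. Thus $c$ forces $(\forall y<x)\,y\in P$, and
$x\in P(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:counter}}]
Let $\theta$ be the small truth value $\yon(0)$, and let
$J\defeq\{p:\Om\mid p\lor\theta\}$. This is a Lawvere-Tierney coverage, with
closure operator $\phi\mapsto\phi\lor\theta$ and with basis
$\{\top\}\cup\{\bot\mid\theta\}$. By Lemma~\ref{lem:extract}, it suffices to show
that the chain relation of the truth values $\yon(q_n)$ has no least closed
progressive subset.

Suppose that $(P_n)$ is one. Each $P_n$ is small, and it is nonempty because it
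contains $\yon(0)$. By~($*$), it is the image of $\yon(A_n)\to1$ for some $A_n$
in $\DD$. The map $\yon(A_{n+1}^{q_{n+1}})\to1$ factors through
$\yon(q_{n+1})\Rightarrow P_{n+1}$, and hence through $P_n$, by~\eqref{eq:chain}.
By~($*$) again, there are maps $A_{n+1}^{q_{n+1}}\to A_n$ in $\DD$.

On the other hand, by Lemma~\ref{lem:gap}(i), the constant sequence
$\yon(O_\delta)$ is a closed progressive subset, for every $\delta$. So
$P_0\le\yon(O_\delta)$, and there is a map $A_0\to O_\delta$, for every $\delta$.
This contradicts Lemma~\ref{lem:gap}(ii).
\end{proof}

\begin{corollary}\label{cor:counter}
Assume \textup{ZFC} with an inaccessible cardinal.
\begin{enumerate}[\upshape(i)]
\item There is a $\Pi W$-pretopos containing a set-presented formal space whose
category of sheaves does not have all W-types.
\item There is a predicative category with small maps, in the sense
of~\textup{\cite{BM3}}, that satisfies Fullness and \textup{(WS)} and contains a
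presented site whose sheaves do not satisfy \textup{(WS)}.
\item $\mathrm{CZF}+\textup{(WS)}$ does not prove the Set Compactness Theorem. It
does not even prove that a subclass of $\omega$ defined inductively by a set of
rules is a set.
\end{enumerate}
\end{corollary}

\begin{proof}
The coverage $J$, with its basis, is a presented site on the one-element poset.
By Propositions~\ref{prop:model} and~\ref{prop:WS}, $\Set(\E)$ is a
$\Pi W$-pretopos, that is, a locally cartesian closed pretopos with W-types. By
Lemma~\ref{lem:sets}, its category of sheaves on this site is $\Set(\E_J)$. This
proves (i).

For (ii), let $\E_0$ be the full subcategory of $\E$ on the objects with small
diagonal. It is closed under finite limits, finite sums, subobjects, and
quotients by small equivalence relations. It contains all coproducts of
representables, and hence the witnesses for Collection, (S2) and (F) constructed
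above. As universal quantification along small maps preserves small
monomorphisms, $\E_0$ is closed under dependent products along small maps. It is
closed under W-types for the same reason: by induction on $w$, the formula $w=w'$
is small for all $w'$. So $\E_0$ is a predicative category with small maps
satisfying Fullness and (WS). The small sheaves of~\cite{BM3} are the pointwise
small ones, and these again form $\Set(\E_J)$. Small W-types would be initial
algebras in that category, so (WS) fails.

For (iii), recall that the initial $\Pw$-algebra $V$ in $\E_0$ exists and is a
model of CZF; see~\cite{BM1} and~\cite[Section~2]{BM3}. For a function $f$ in
$V$, define a map $e$ from its W-type to $V$ by letting $e(\sup(a,t))$ be the
ordered pair of $a$ and the graph of $e\circ t$. By induction, $e$ is injective.
So its image is the least class closed under the set-theoretic tree constructor,
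and this image is small. Thus $V$ satisfies (WS). The subsets of $\omega$ in $V$
are the subsets of $\NN$. Consider the set of rules that infer $n$ from
$\{n+1\mid\yon(q_{n+1})\}$ and, provided that $\theta$ holds, from $\emptyset$.
If the class they define were a set, it would be a least closed progressive
subset for the chain relation, and we have seen that there is none.
\end{proof}

\begin{remark}
The inaccessible cardinal is used only in this section, and the proof of
Theorem~\ref{thm:char} uses Fullness only to present one site. We do not know
whether either assumption can be removed.
\end{remark}

\end{document}
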